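\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
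\DeclareMathOperator{\BigC}{Big}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{\bfseries Zariski chambers for vector bundles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper studies how the asymptotic invariants of a vector bundle on a surface vary when the bundle is twisted by a divisor class. We work over $\C$.

For line bundles the answer is the theorem of Bauer, K\"uronya and Szemberg \cite{BKS}. The big cone of a smooth projective surface is a locally finite union of rational locally polyhedral cones, the \emph{Zariski chambers}. On each chamber the negative part of the Zariski decomposition has constant support and the volume is quadratic, and in its interior the stable base locus is constant. There is an analogue for irreducible holomorphic symplectic manifolds \cite{Den}. In general, however, the volume need not be piecewise polynomial in dimension three \cite{BKS}, nor piecewise algebraic in dimension four \cite{KLM}. Both counterexamples are projective bundles over a surface, so it is not clear what to expect from bundles of higher rank.

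Let $E$ be a vector bundle of rank $r$ on a smooth projective surface $X$. We start from the description of the positive part of a divisor as its largest nef subdivisor \cite{Bau}. In higher rank, covers take the place of rational coefficients. A \emph{sublattice} of $E$ is a locally free subsheaf $F\subset\pi^*E$ of rank $r$, where $\pi\colon Y\to X$ is generically finite and $Y$ is a smooth projective surface. It is identified with its pullbacks, and its Chern numbers and volume are divided by $\deg\pi$. For $\delta\in N^1_\Q(X)$ we call $F$ \emph{$\delta$-nef} if the twisted bundle $F\tw{\delta}$ is nef. In analogy with Kodaira's lemma we put
\[
\BigC(E)=\bigcup\,\bigl(\delta_0+\Amp(X)\bigr)\subset N^1_\R(X),
\]
where $\delta_0$ runs over the rational classes for which $E$ has a $\delta_0$-nef sublattice. This open set contains a translate of the big cone of $X$, and equals the big cone if $E=\OO_X$. The \emph{multiplicities} of $F$ along a curve are the exponents of the elementary divisors of $F\subset\pi^*E$ at its generic point, divided by the ramification index.

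Our main result extends Zariski decompositions and their chambers to every rank.

\begin{thmA}
Let $E$ be any vector bundle on a smooth projective surface $X$. For every rational $\delta\in\BigC(E)$ there is a largest $\delta$-nef sublattice $\cP_\delta\subset E$. There is a locally finite partition of $\BigC(E)$ into relatively open rational polytopes, called cells, such that on the rational points of each cell:
\begin{itemize}
\item[(i)] The finite set $\Neg(\delta)$ of curves of $X$ along which $\cP_\delta\ne E$ is constant, and all multiplicities of $\cP_\delta$ are affine functions of $\delta$ with rational coefficients.
\item[(ii)] The Chern numbers $c_1^2$ and $c_2$ of $\cP_\delta\tw\delta$, and hence its volume, are polynomials in $\delta$ of degree at most two with rational coefficients.
\item[(iii)] The set $\Null(\delta)$ of curves of $X$ over which $\cP_\delta\tw\delta$ is not ample is finite and constant.
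\end{itemize}
\end{thmA}

The case $E=\OO_X$ gives the main theorem of \cite{BKS} (Remark~\ref{rankone}). The proof there rests on the negative definiteness of the negative part. This fails in higher rank, where $\Neg(\delta)$ can be a line in the plane (Example~\ref{jump}).

One would also like to describe the usual invariants of $E\tw\delta$. Let $\xi$ be the tautological class on the bundle $\PP(E)$ of one-dimensional quotients. We put
\[
\vol(E\tw\delta)=\vol_{\PP(E)}(\xi+\delta)=\lim_m\frac{h^0(X,\Sym^mE\otimes\OO(m\delta))}{m^{r+1}/(r+1)!},
\]
with $m$ sufficiently divisible, and we let $\SB(E\tw\delta)$ be the image in $X$ of the stable base locus of $\xi+\delta$ (compare \cite{BKK}). Let $N_\delta$ be the $\Q$-divisor on $X$ whose coefficients are the sums of the multiplicities of $\cP_\delta$. We call $\delta$ \emph{orthogonal} if
\[
(c_1(E)+r\delta-N_\delta)\cdot N_\delta=0 .
\]
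In rank one this always holds. In general it depends only on the cell containing $\delta$.

\begin{thmB}
For rational $\delta\in\BigC(E)$ we have $\vol(E\tw\delta)\ge\vol(\cP_\delta\tw\delta)$, with equality if and only if $\delta$ is orthogonal. Thus $\vol(E\tw\delta)$ is a rational polynomial of degree at most two on every orthogonal cell. On every open orthogonal cell, $\SB(E\tw\delta)$ is constant and equal to the support of $N_\delta$.
\end{thmB}

All classes that lie sufficiently deep inside a Zariski chamber of $X$ are orthogonal (Proposition~\ref{deep}). The best statement one could hope for is that $\vol(E\tw\delta)$ and $\SB(E\tw\delta)$ have polyhedral chambers on the whole of $\BigC(E)$. This is false already in rank two.

\begin{thmC}
There is a rank two bundle $E$ on a rational surface with the following property. For every locally finite polyhedral partition of $\BigC(E)$, there is an open cell on which $\vol(E\tw\delta)$ is not polynomial, and an open cell on which $\SB(E\tw\delta)$ is not constant.
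\end{thmC}

The closest earlier construction we know is Miyaoka's \cite{Miy}, which modifies a rank two bundle on a cover according to the Zariski decomposition of its determinant. For contractible curves, covers and symmetric powers also underlie the local Chern classes of Wahl \cite{Wah} and Langer \cite{La1,La2}, and Proposition~\ref{deep} is close to that theory. We borrow several standard techniques. These are the passage between parabolic bundles and bundles on covers \cite{Bis}, the variation of parabolic weights \cite{BH}, and elementary modifications along destabilizing subbundles \cite{Lgt,CS}. Proposition~\ref{transport}(c) is a form of the known formula for parabolic Chern characters \cite{IS}. The proof of Theorem~C uses Cutkosky's idea \cite{Cut} of a segment crossing a round cone, together with blow-ups of points on a cubic as in \cite{Har}.

Section~1 constructs $\cP_\delta$ and proves Theorem~A. Section~2 treats base loci. In Section~3 we turn to volumes, complete the proof of Theorem~B and prove Theorem~C. Section~4 collects three elementary lemmas used along the way.

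\section{Zariski decompositions}

The aim of this section is Theorem~A. We obtain its first assertion in a slightly stronger form.

\begin{theorem}\label{exist}
Let $\delta\in N^1_\Q(X)$. If $E$ has a $\delta$-nef sublattice, then it has a largest one.
\end{theorem}

Let $K=\C(X)$ and let $V$ be the generic fibre of $E$. A \emph{cover} is a generically finite morphism $\pi\colon Y\to X$ from a smooth projective surface, with $\C(Y)$ inside a fixed algebraic closure of $K$. Finitely many covers are always dominated by a Galois cover. A \emph{lattice} is a locally free subsheaf of rank $r$ of the constant sheaf $V\otimes_K\C(Y)$ on some cover, up to pullback. We often omit pullbacks from the notation. If $F$ is a lattice and $D$ is a $\Q$-divisor, then $F(D)$ is a lattice. A largest $\delta$-nef sublattice is Galois invariant, so its behaviour along a curve of $X$ does not depend on the curve chosen above it.

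We use the following facts from \cite[Chapter 6]{PAG}. On a smooth curve, a twisted bundle is nef (ample) if and only if all its nonzero quotient bundles have nonnegative (positive) twisted degree. It suffices to test the last Harder--Narasimhan quotient. Hence, on a curve, both properties pass to extensions and to the target of a generically surjective map. Nefness is tested on curves and is preserved by tensor products. A twisted bundle on a curve is called \emph{flat} if it is nef of degree zero. Its dual and its symmetric powers are then flat as well.

Let $C=\sum C_i$ be a simple normal crossing divisor. For every $n$ there is a finite Galois cover with $\pi^*C_i=n\Gamma_i$ and all $\Gamma_i$ smooth \cite[Theorem 1-1-1 and its proof]{KMM}. We call it a \emph{Kawamata cover} of order $n$.

Until the end of the proof of Proposition~\ref{transport} we assume:
\begin{itemize}
\item[$(*)$] $C=C_1+\dots+C_k$ is a simple normal crossing divisor on $X$, and $F_0\subset E$ is a vector bundle on $X$ which equals $E$ outside $C$.
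\end{itemize}

\begin{definition}
A lattice $F$ is \emph{parabolic} if $X$ is covered by open sets over which
\[
F=\bigoplus_{j=1}^r\OO\Bigl(-\sum_i\alpha_{ij}C_i\Bigr)e_j
\]
for a $K$-basis $(e_j)$ of $V$ and rational numbers $\alpha_{ij}$. We call such a description a \emph{chart}, and the $\alpha_{ij}$ its \emph{weights}.
\end{definition}

A parabolic lattice is defined on a Kawamata cover. The first step is to show that no other lattices are needed.

\begin{lemma}\label{hull}
If $F_0,F_1,\dots,F_s$ are $\delta$-nef sublattices of $E$, then some $\delta$-nef parabolic sublattice of $E$ contains all of them.
\end{lemma}

\begin{proof}
Choose a Galois cover $\pi\colon Y\to X$ carrying all the $F_h$, and let $M\subset\pi^*E$ be the sum of all their conjugates. Let $n$ be a common multiple of the ramification indices over the $C_i$. Enlarge $Y$ so that $\C(Y)$ contains an $n$-th root of a uniformizer along each $C_i$. By Abhyankar's lemma these indices now equal $n$.

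Let $R=\OO_{X,C_i}$, with uniformizer $x$. The integral closure of $R$ in $\C(Y)$ is \'etale and Galois over $R[x^{1/n}]$. Hence over the generic point of $C_i$ the sheaf $M$ descends to a $\mu_n$-invariant, that is $\Z/n$-graded, free $R[x^{1/n}]$-module. This module has a homogeneous basis $x^{\alpha_j}e_j$ with $e_j\in V$.

For a closed point $p$, let $R'$ be obtained from $\OO_{X,p}$ by adjoining $n$-th roots of local equations of the components of $C$ through $p$. It is a regular local ring of dimension two, graded by a power of $\Z/n$. Consider the reflexive $R'$-module given by the above bases at the height one primes over $C$, and by $E$ at all other height one primes. It is free and graded, so it has a homogeneous basis. This basis gives a chart near $p$. The charts agree in codimension one, and so they define a parabolic lattice $F\subset E$ on a Kawamata cover $X'$.

We may assume that $Y$ dominates $X'$. Then $F=M$ at the generic point of every curve of $Y$ which is not contracted by $\pi$. Every curve of $X'$ is dominated by such a curve. There $F$ receives a generically surjective map from the direct sum of the conjugates of the $F_h$, so $F$ is $\delta$-nef.

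Finally, $F_h\subset F$ away from the contracted curves. These curves have a negative definite intersection matrix, and on them $F$ is trivial and $F_h$ is nef. Lemma~\ref{max}, applied to $F_h^\vee\otimes F$, gives $F_h\subset F$ everywhere.
\end{proof}

We next vary the weights. Let $F$ be parabolic with $F_0\subset F\subset E$. Let $a=(a_{ij})$ be its multiplicities along the $C_i$, in increasing order for each $i$. Put
\[
W_i=\Z\cup\bigcup_j(a_{ij}+\Z).
\]
By Lemma~\ref{smith}, all weights along $C_i$ of charts meeting $C_i$ lie in $W_i$. A \emph{reweighting} $\varphi$ is a family of nondecreasing maps $\varphi_i\colon W_i\to\Q$ with $\varphi_i(0)=0$ and $\varphi_i(w+1)=\varphi_i(w)+1$. We usually drop the index. Define $F^\varphi$ by applying $\varphi$ to the weights of every chart.

To see that this makes sense, take two charts with bases related by $e_j=\sum_l g_{jl}e'_l$ and with weights $\alpha_j,\alpha'_l$ along $C_i$. The first is contained in the second along $C_i$ if and only if
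\begin{equation}\label{trans}
\ord_{C_i}(g_{jl})+\alpha_j\ge\alpha'_l\qquad\text{for all }j,l .
\end{equation}
These inequalities are preserved by $\varphi$, so the new charts glue. As $F_0$ and $E$ have charts with zero weights, the same argument gives $F_0\subset F^\varphi\subset E$. By Lemma~\ref{smith}, the multiplicities of $F^\varphi$ are the numbers $\varphi(a_{ij})$.

Fix $i$, and let $I$ be a set of representatives of $W_i/\Z$ whose elements differ by less than $1$. In a chart near $p\in C_i$, write $\alpha_j$ for the weights along $C_i$. Write $\beta_{p,j}$ for the weights along the other component through $p$, with $\beta_{p,j}=0$ if there is none. Multiplying the $e_j$ by powers of a local equation of $C_i$, we arrange that $\alpha_j\in I$.

By \eqref{trans}, every $g_{jl}$ is now regular along $C_i$, and it vanishes on $C_i$ if $\alpha'_l>\alpha_j$. The same holds for the inverse matrix. Thus $g|_{C_i}$ is block triangular with invertible diagonal blocks, indexed by $\alpha\in I$. The blocks with index $\alpha$ define a $\C(C_i)$-vector space $V_\alpha$, possibly zero, with a basis $(\bar e_j)_{\alpha_j=\alpha}$ for each chart. Let $G_\alpha^\varphi$ be the lattice in $V_\alpha$, on the curve $C_i$, given near $p$ by
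\[
\bigoplus_{\alpha_j=\alpha}\OO\bigl(-\varphi(\beta_{p,j})\,p\bigr)\bar e_j .
\]
On a Kawamata cover of sufficiently divisible order it is a Galois invariant bundle on $\Gamma_i$. Its degrees will be normalized to $C_i$.

\begin{lemma}\label{graded}
Take $I=\varphi_i^{-1}([0,1))$. Then $F^\varphi|_{\Gamma_i}$ has a filtration with quotients $G^\varphi_\alpha(-\varphi(\alpha)C_i)$, $\alpha\in I$, and
\[
F|_{\Gamma_i}=\bigoplus_{\alpha\in I}G^{\rm id}_\alpha(-\alpha C_i).
\]
\end{lemma}

\begin{proof}
The set $I$ has the required form because $\varphi_i$ is monotone and commutes with integer translations. The $(j,l)$ entry of a transition matrix of $F^\varphi$ has order
\[
\ord_{C_i}(g_{jl})+\varphi(\alpha_j)-\varphi(\alpha'_l)
\]
along $C_i$. If $\alpha'_l>\alpha_j$, this is positive, since then $\ord_{C_i}(g_{jl})\ge1$. So the matrix is block triangular on $\Gamma_i$, and its diagonal blocks define the stated quotients. For $F$ itself the order is $\ord_{C_i}(g_{jl})+\alpha_j-\alpha'_l$, which is positive whenever $\alpha_j\ne\alpha'_l$.
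\end{proof}

There are in general infinitely many lattices with given multiplicities. The key point is that their nefness is governed by a single hyperplane arrangement. Put $b=1+r\max_i\sum_l|C_i\cdot C_l|$. A \emph{test form} is an affine function on $\R^{kr}\times N^1_\R(X)$ of the shape
\[
(a,\delta)\longmapsto d+\sum_{l,j}n_{lj}a_{lj}+s\,\delta\cdot C_i,
\qquad d,n_{lj},s\in\Z,\quad |n_{lj}|\le b,\quad |s|\le r .
\]
A \emph{face} is a maximal set on which every test form has constant sign ($+$, $0$ or $-$). Only finitely many linear parts occur. So faces are relatively open rational polyhedra, and a bounded set meets finitely many of them.

\begin{proposition}\label{transport}
Let $F$ be a $\delta$-nef parabolic lattice with $F_0\subset F\subset E$ and multiplicities $a$. Let $(a',\delta')$ be a rational point in the closure of the face of $(a,\delta)$, and suppose that $F_0$ is $\delta'$-nef. Then there is a reweighting with $\varphi(a_{ij})=a'_{ij}$, and $F[a']:=F^\varphi$ has the following properties.
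\begin{itemize}
\item[(a)] $F[a']$ is $\delta'$-nef.
\item[(b)] If $(a',\delta')$ lies in the face of $(a,\delta)$, then $F[a']\tw{\delta'}$ is ample over $C_i$ if and only if $F\tw\delta$ is.
\item[(c)] $\ch_2(F[a'])$ is a rational polynomial in $a'$ of degree at most two.
\end{itemize}
\end{proposition}

\begin{proof}
The functions $a_{ij}+d$ and $a_{ij}-a_{il}+d$ are test forms. Hence $\varphi$ is well defined and nondecreasing.

(a) On curves not lying over $C$, nefness follows from $F_0\subset F^\varphi$. So fix $i$, and take $I$ as in Lemma~\ref{graded}.

Let $\alpha\in I$ and let $V_\alpha\to Q$ be a quotient of dimension $s>0$. It determines a quotient bundle $Q^\varphi$ of $G_\alpha^\varphi$. Identify $\bigwedge^sQ$ with $\C(C_i)$. For a set $J$ of $s$ indices, let $h_{p,J}$ be the image of $\bigwedge_{j\in J}\bar e_j$ in the chart at $p$. Then
\begin{equation}\label{degree}
\deg Q^\varphi=-\sum_{p\in C_i}\ \min_J\Bigl(\ord_p h_{p,J}+\sum_{j\in J}\varphi(\beta_{p,j})\Bigr).
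\end{equation}
Only the nodes of $C$ contribute weights, and each weight is an integer or differs by an integer from some $a_{lj}$. By the choice of $b$, the twisted degree
\begin{equation}\label{twisted}
\deg Q^\varphi+s\,(\delta'-\varphi(\alpha)C_i)\cdot C_i
\end{equation}
is therefore the maximum of finitely many test forms, evaluated at $(a',\delta')$. These forms do not depend on $(a',\delta')$.

At $(a,\delta)$ the maximum is nonnegative, because $G_\alpha^{\rm id}(-\alpha C_i)$ is a direct summand of $F|_{\Gamma_i}$. Hence it is nonnegative at $(a',\delta')$. The Harder--Narasimhan filtration of $G_\alpha^\varphi$ is Galois invariant, so its last quotient is one of the $Q^\varphi$. Thus all quotients in Lemma~\ref{graded} are $\delta'$-nef, and so is $F^\varphi|_{\Gamma_i}$.

(b) The sign of \eqref{twisted} is constant on the face. The argument for (a) therefore transfers ampleness from $F$ to $F^\varphi$. Here $\varphi$ is injective, so the roles of the two lattices can be exchanged.

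(c) A reweighting is determined by its values on the sets $W_i\cap(0,1)$. Start with all these values equal to $0$. Raise them to their final values one at a time, in a fixed order which for each $i$ treats larger weights first. Work on a Kawamata cover $\pi$ of sufficiently divisible order $n$.

Raising the value at $\alpha\in W_i$ from $u$ to $u+1/n$ replaces the bundle by a subsheaf with quotient $G(-uC_i)$ on $\Gamma_i$. Here $G$ is the current $G_\alpha^\varphi$, of rank $s$ say. By Grothendieck--Riemann--Roch, and after division by $\deg\pi$, this lowers $\ch_2$ by
\[
\frac1n\bigl(\deg G-su\,C_i^2\bigr)-\frac{s}{2n^2}C_i^2 .
\]
Raising the value from $0$ to $t$ thus lowers $\ch_2$ by $t\deg G-\frac12st^2C_i^2$. By \eqref{degree} with $Q=V_\alpha$, the degree of $G$ is an affine function of the current values of the $\varphi_l$ with $l\ne i$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
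Let $F_0$ be a $\delta_0$-nef sublattice, and let $\Pi\subset\delta_0+\Nef(X)$ be a compact rational polytope, possibly a point. Choose a cover $X_1$ on which $(*)$ holds. We apply the preceding results on $X_1$, to classes pulled back from $X$.

Let $T$ be the set of pairs $(a,\delta)$ such that $\delta\in\Pi$ is rational and $a$ is the tuple of multiplicities of a $\delta$-nef parabolic lattice between $F_0$ and $E$. This set is bounded, so it meets finitely many faces. Let $\overline T$ be the union of the closures of these faces, intersected with $\R^{kr}\times\Pi$. It is a finite union of compact rational polytopes. By Proposition~\ref{transport}(a), its set of rational points is exactly $T$. It projects onto $\Pi$, because $F_0$ is $\delta$-nef for all rational $\delta\in\Pi$.

Fix a rational $\delta\in\Pi$. The function $|a|=\sum a_{ij}$ attains its minimum on the fibre of $\overline T$ over $\delta$ at a rational point. Let $F$ be a lattice belonging to any rational minimum point, and let $F_1$ be an arbitrary $\delta$-nef sublattice. Lemma~\ref{hull} gives a $\delta$-nef parabolic sublattice $F'$ containing $F$ and $F_1$. By minimality $\det F'=\det F$, so $F'=F$. Hence $F_1\subset F$, and $F=\cP_\delta$.
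\end{proof}

\begin{proof}[Proof of Theorem A]
Keep this notation, now with $\Pi\subset\delta_0+\Amp(X)$. Write $a(\delta)$ for the multiplicities of $\cP_\delta$ along the $C_i$. Let $\Theta$ be the set of points of $\overline T$ which minimize $|a|$ in their fibre over $\Pi$. By Fourier--Motzkin elimination, $\Theta$ is a finite disjoint union of relatively open rational polytopes. We may assume that each of them lies in one face.

We have just seen that the rational points of $\Theta$ are the pairs $(a(\delta),\delta)$. So these polytopes project injectively, their images partition $\Pi$, and $a(\delta)$ is a rational affine function on each image.

Let $\delta,\delta'$ be rational points of one image. The lattice $\cP_\delta[a(\delta')]$ is $\delta'$-nef, so it is contained in $\cP_{\delta'}$. As the two have the same multiplicities,
\[
\cP_{\delta'}=\cP_\delta[a(\delta')].
\]
Its first Chern class is $c_1(E)-\sum a_{ij}(\delta')C_i$, so Proposition~\ref{transport}(c) gives (ii).

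For a curve of $X$ which is the image of some $C_i$, assertion (iii) follows from Proposition~\ref{transport}(b). Assertion (i) holds for it because each $a_{ij}(\delta)$ is affine and has constant sign. Along any other curve of $X$ we have $F_0=\cP_\delta=E$ generically, and $F_0\tw\delta$ is ample over it because $\delta-\delta_0$ is ample. Such a curve lies neither in $\Neg(\delta)$ nor in $\Null(\delta)$.

To finish, cover the open set $\BigC(E)$ by a locally finite sequence of closed rational cubes, each contained in some $\delta_0+\Amp(X)$. Partition each cube as above, remove the earlier cubes from it, and subdivide.
\end{proof}

The next result shows that $\cP_\delta$ differs from $E$ only over the curves of $\Neg(\delta)$.

\begin{proposition}\label{det}
We have $\det\cP_\delta=(\det E)(-N_\delta)$. In particular $\cP_\delta=E$ outside the support of $N_\delta$.
\end{proposition}

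\begin{proof}
Let $\cP_\delta$ be defined on $\pi\colon Y\to X$. Suppose that it has positive degree on a contracted curve. Lemma~\ref{enlarge} gives a strictly larger $\delta$-nef lattice which agrees with $\cP_\delta$ away from the contracted curves. By Lemma~\ref{max} this lattice is contained in $E$, contradicting maximality.

Now write $\det\cP_\delta=(\det E)(-Z)$. The divisor $Z-\pi^*N_\delta$ is supported on the contracted curves and has degree zero on each of them. Hence it vanishes.
\end{proof}

\begin{remark}\label{rankone}
We write $D=P(D)+N(D)$ for the classical Zariski decomposition of a big class. It commutes with pullback to covers, and $N(D)$ is the smallest effective divisor $Z$ such that $D-Z$ is nef. So for $E=\OO_X$ the set $\BigC(E)$ is the big cone, $\cP_\delta=\OO(-N(\delta))$, and the volume in (ii) is $P(\delta)^2=\vol(\delta)$. By continuity, the affine formula for $N(\delta)$ on a cell gives the Zariski decomposition at its real points too. Stable base loci are constant on open cells by Theorem~\ref{base} below. Cutting the cells with a hyperplane $\delta\cdot H=1$, for $H$ an ample divisor, and taking cones, we obtain the main theorem of \cite{BKS}.
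\end{remark}

\begin{example}\label{jump}
Let $L\subset\PP^2$ be a line and $d\ge2$. Let $E$ be the dual of the kernel of a surjection $\OO^2\to\OO_L(d)$, so that
\[
0\to\OO^2\to E\to\OO_L(1-d)\to0 .
\]
For $\delta=tL$ with $t\ge0$, the lattice $\cP_\delta$ is parabolic along $L$ and contains $\OO^2$. Its multiplicities are $(0,a)$ with $0\le a\le1$. If $a<1$, it has a quotient of degree $1-d-a$ over $L$. Therefore $\cP_\delta=\OO^2$ for $0\le t<d-1$, while $\cP_\delta=E$ for $t\ge d-1$. So the negative part can be ample, and it can jump at a wall. This is why the cells in Theorem~A are taken to be relatively open.
\end{example}

\section{Base loci}

We now compare $N_\delta$ with the usual stable base locus. When we speak of sections, $\delta$ denotes any $\Q$-divisor in the given class.

By Proposition~\ref{det}, the class $c_1(E)+r\delta-N_\delta=c_1(\cP_\delta\tw\delta)$ is nef. On a cell, its degree on a given curve is a nonnegative affine function, which therefore vanishes everywhere or nowhere. So orthogonality depends only on the cell.

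\begin{theorem}\label{base}
Let $\delta$ be a rational point of an open cell. Then $\SB(E\tw\delta)$ is contained in the support of $N_\delta$, with equality if the cell is orthogonal.
\end{theorem}

In the next two lemmas, $\delta\in\BigC(E)$ is rational and $\cP_\delta$ is defined on $\pi\colon Y\to X$. We fix a $\delta_0$-nef sublattice $F_0$ with $\delta-\delta_0$ ample, so that $F_0\subset\cP_\delta$.

\begin{lemma}\label{sections}
If $\delta$ is orthogonal and $m\delta$ is integral, then
\[
H^0(Y,\Sym^m\cP_\delta\otimes\OO(m\delta))=H^0(Y,\Sym^m\pi^*E\otimes\OO(m\delta)).
\]
\end{lemma}

\begin{proof}
The nef class $c_1(\cP_\delta\tw\delta)$ is big, because $\det F_0\subset\det\cP_\delta$. It has degree zero on every component of $\pi^*N_\delta$. So these components have a negative definite intersection matrix, and $\Sym^m\cP_\delta\otimes\OO(m\delta)$ is flat on each of them. Away from them the two bundles agree. Now apply Lemma~\ref{max}.
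\end{proof}

\begin{lemma}\label{model}
Let $W$ be a smooth projective variety resolving the birational map between $\PP(\cP_\delta)$ and $\PP(\pi^*E)$. Let $\rho\colon W\to\PP(E)$ be the induced morphism, and let $L$ be the pullback of the tautological class of $\cP_\delta\tw\delta$. Then $L$ is nef and big, and
\[
\rho^*(\xi+\delta)=L+Z
\]
with $Z$ effective and supported over $N_\delta$. If $\Gamma\subset Y$ dominates a curve of $\Neg(\delta)$, then $Z$ contains the strict transform of $\PP(\cP_\delta|_\Gamma)$.
\end{lemma}

\begin{proof}
The nef class $L$ is big because
\[
\vol(\cP_\delta\tw\delta)\ge\vol(F_0\tw\delta)\ge\binom{r+1}2(\delta-\delta_0)^2>0 .
\]
On $W$ the composite $\cP_\delta\to E\to\OO(\xi)$ factors through the tautological quotient of $\cP_\delta$, since it does so generically. Let $Z$ be the zero divisor of the resulting map of line bundles. It lies over $N_\delta$ by Proposition~\ref{det}.

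At the generic point of $\Gamma$, with uniformizer $t$, some member of a basis of $\cP_\delta$ lies in $t\,\pi^*E$. At the generic point of $\PP(\cP_\delta|_\Gamma)$ this element generates the tautological quotient, while its image in $\OO(\xi)$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{base}]
Choose a rational $\delta'$ in the same cell with $\delta-\delta'$ ample. For small rational $\eta>0$, the class $(1+\eta)(\xi+\delta)-(\xi+\delta')$ is ample. So the stable base locus of $\xi+\delta$ lies in the restricted base locus $\mathbf B_-(\xi+\delta')$.

For a surjective morphism $\rho$ of smooth projective varieties one has $\mathbf B_-(\rho^*D)=\rho^{-1}\mathbf B_-(D)$ \cite[Proposition 2.5]{Leh}. By Lemma~\ref{model} for $\delta'$, the set $\mathbf B_-(\xi+\delta')$ thus lies over the support of $N_{\delta'}$, which is the support of $N_\delta$.

Suppose now that $\delta$ is orthogonal, and let $y\in Y$ lie over the support of $N_\delta$. Some one-dimensional quotient of the fibre of $\pi^*E$ at $y$ kills the image of $\cP_\delta$. By Lemma~\ref{sections}, every section of every integral multiple of $\xi+\delta$ vanishes at the corresponding point of $\PP(E)$.
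\end{proof}

\section{Volume of vector bundles on surfaces}

The same two lemmas determine exactly when the positive part carries the whole volume. Recall that a $\delta$-nef lattice $F$ has
\begin{equation}\label{segre}
\vol(F\tw\delta)=c_1(F)^2-c_2(F)+(r+1)\,c_1(F)\cdot\delta+\binom{r+1}{2}\delta^2 .
\end{equation}

\begin{proof}[Proof of Theorem B]
Volumes are multiplied by the degree under generically finite pullback. In the notation of Lemma~\ref{model}, we therefore have to compare $\vol(L+Z)$ with $\vol(L)$. The inequality is clear, and Lemma~\ref{sections} gives equality if $\delta$ is orthogonal.

If $\delta$ is not orthogonal, then $\cP_\delta\tw\delta$ has positive degree on a curve $\Gamma$ dominating a member of $\Neg(\delta)$. By Lemma~\ref{model},
\[
L^r\cdot Z\ge\deg\bigl(\cP_\delta\tw\delta|_\Gamma\bigr)>0 .
\]
For $L$ nef and big, the derivative of $\vol(L+tZ)$ at $t=0$ is $(r+1)L^r\cdot Z$ \cite[Theorem A]{BFJ}. This function of $t$ is nondecreasing, so $\vol(L+Z)>\vol(L)$. The remaining assertions follow from Theorem~A(ii) and Theorem~\ref{base}.
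\end{proof}

\subsection{Classes deep inside a Zariski chamber}

Fix a rational class $A$ such that $E\tw A$ and $E^\vee\tw A$ are nef. Any sufficiently ample class will do, and for $E=\OO_X$ one may take $A=0$.

\begin{proposition}\label{deep}
Let $\delta$ be rational with $\delta-A$ big. Then $\delta\in\BigC(E)$ and
\[
E(-N(\delta-A))\subset\cP_\delta\subset E(-N(\delta+A)).
\]
If $\delta-A$ and $\delta+A$ lie in the same Zariski chamber $\Sigma$, then $\delta$ is orthogonal and
\[
\vol(E\tw\delta)=\binom{r+1}2P(\delta)^2+(r+1)\,c_1(E)\cdot P(\delta)+\kappa,
\]
where $\kappa\in\Q$ depends only on $E$ and $\Sigma$.
\end{proposition}

\begin{proof}
The twist of $E(-N(\delta-A))$ by $\delta$ is $E\tw{A+P(\delta-A)}$, which is nef. This gives the first inclusion. Applied after subtracting a small ample class from $\delta$, it also shows that $\delta\in\BigC(E)$.

On a suitable cover the image of $\cP_\delta\otimes E^\vee\to\OO$ is an invertible ideal $\OO(-Z)$. Then $\cP_\delta\subset E(-Z)$, and $\delta+A-Z$ is nef, being a quotient of $\cP_\delta\tw\delta\otimes E^\vee\tw A$. Hence $Z\ge N(\delta+A)$, which gives the second inclusion.

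Suppose that $\delta\pm A\in\Sigma$, and let $C$ be the support of the negative parts on $\Sigma$. The inclusions show that $N_\delta$ has support $C$, and that $\cP_\delta(\varepsilon C)\subset E$ for small $\varepsilon>0$. By Lemma~\ref{enlarge} and maximality, $\cP_\delta\tw\delta$ is flat on all curves over $C$. So $\delta$ is orthogonal.

Since $\Sigma$ is convex, it contains $\delta$. The lattice $M=\cP_\delta(N(\delta))$ is therefore flat on all curves over $C$, and equals $E$ elsewhere. By Lemma~\ref{max}, only one lattice has these two properties, so $M$ does not depend on $\delta$. The formula now follows from Theorem~B and from \eqref{segre} for $M\tw{P(\delta)}$.
\end{proof}

\subsection{An example with curved walls}

We now prove Theorem~C. The sections of the symmetric powers of our bundle will be plane curves with assigned multiplicities, so we begin with a rational surface whose effective cone has a round part.

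Let $p_1,\dots,p_{10}$ be very general points on a smooth plane cubic, and let $S$ be the blow-up of the plane at these points. Denote by $H$ the class of a line, by $R_i$ the exceptional curves, and by $B$ the strict transform of the cubic. Then $B=-K_S$ and $B^2=-1$. For a class $D$ on $S$ put
\[
D'=D+(D\cdot B)B\in B^\perp,\qquad q(D)=(D')^2 .
\]

\begin{lemma}\label{cubic}
Suppose that $D\cdot B<0$ and $D'\cdot H>0$. If $q(D)<0$, then $D$ is not pseudoeffective. If $q(D)>0$, then $\vol(D)=q(D)$, and for rational $D$ the stable base locus is $B$.
\end{lemma}

\begin{proof}
Let $\mathcal C=\{M\in B^\perp: M^2\ge0,\ M\cdot H\ge0\}$, and let $\Gamma\ne B$ be a curve with $\Gamma^2<0$. The restriction $\operatorname{Pic}S\to\operatorname{Pic}B$ is injective, so $\Gamma\cdot B>0$. By adjunction, $\Gamma\cdot B=1$ and $\Gamma^2=-1$. Hence $\Gamma+B\in\mathcal C$.

For $M\in\mathcal C$ we get $M\cdot\Gamma=M\cdot(\Gamma+B)\ge0$, with strict inequality if $M^2>0$. By the Hodge index theorem, the same holds for curves of nonnegative self-intersection. So every $M\in\mathcal C$ is nef. If $M$ is rational and $M^2>0$, its stable base locus lies in its null locus \cite{Nak}, which is $B$.

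If $q(D)>0$, then $D=D'-(D\cdot B)B$ is the Zariski decomposition, and the assertions follow. If $q(D)<0$, then $D'\notin\mathcal C$. As $\mathcal C$ is self-dual in $B^\perp$, some $M\in\mathcal C$ has $M\cdot D=M\cdot D'<0$.
\end{proof}

Put $\Lambda=H-\frac1{30}\sum_{i=1}^{10}R_i$, an effective class with $q(\Lambda)>0$. For $\beta=\sum_{i=1}^{10}b_iR_i$, the larger root of $t\mapsto q(t\Lambda-\beta)$ is
\[
\tau(\beta)=\frac{q(\Lambda,\beta)+\sqrt{\Delta(\beta)}}{q(\Lambda)},
\qquad \Delta(\beta)=q(\Lambda,\beta)^2-q(\Lambda)q(\beta).
\]
The space $B^\perp$ has signature $(1,9)$, and the $R_i$ span a complement of $\R\Lambda$ in $N^1_\R(S)$. So $\Delta$ is a positive semidefinite form of rank $9$. In particular it is not a square.

Fix a small $\eta>0$ and write $\eta(2B+R_{10})=t_*\Lambda-\beta_*$, so that $t_*=6\eta$. This class has degree $-\eta$ on $B$, and its projection to $B^\perp$ is the isotropic class $\eta(B+R_{10})$. As $(B+R_{10})\cdot\Lambda>0$, we have $\tau(\beta_*)=t_*$ and $\Delta(\beta_*)>0$.

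By Lemma~\ref{cubic} and the effectivity of $\Lambda$, there is a number $t_1$ slightly larger than $t_*$ such that, for all $\beta$ near $\beta_*$:
\begin{itemize}
\item[(I)] $t\Lambda-\beta$ is not pseudoeffective for $t<\tau(\beta)$;
\item[(II)] for $\tau(\beta)<t\le t_1$ it has volume $q(t\Lambda-\beta)$ and, if it is rational, stable base locus $B$.
\end{itemize}

\begin{proof}[Proof of Theorem C]
\emph{The bundle.} Choose a further point $p_0$ outside the cubic. Choose coordinates $(x:y:z)$ such that $p_i=(1:\lambda_i:\mu_i)$ with distinct $\lambda_i$, for $0\le i\le10$. Put $p_\infty=(0:0:1)$, $y_i=y-\lambda_ix$ and $z_i=z-\mu_ix$.

Compactify $\mathbb A^2=\operatorname{Spec}\C[x,y]$ to a projective plane. For each $i$, blow up $30$ times in succession the point at infinity of the strict transform of the line $\ell_i=\{y_i=0\}$. Call the resulting surface $X$. Let $T_0$ be the strict transform of the line at infinity, and let $T_{ij}$, $1\le j\le30$, be those of the exceptional curves. These curves form a basis of $N^1(X)$. The order along $T_{ij}$ is the monomial valuation with $x\mapsto-1$ and $y_i\mapsto j-1$.

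Let $E\subset K\oplus Kz$ be the reflexive, hence locally free, sheaf with basis $(1,z)$ on $\mathbb A^2$, basis $(1,z/x)$ at the generic point of $T_0$, and basis $(1,x^{j-1}z_i)$ at the generic point of $T_{ij}$. For small $b_0,\dots,b_{10}$ put
\[
\delta=2T_0+2\sum_i\sum_{j<30}T_{ij}-30\sum_ib_iT_{i,30}.
\]

Sections of $\Sym^mE$ on $\mathbb A^2$ are the polynomials $f(x,y,z)$ of degree at most $m$ in $z$. Expanding in $x,y_i,z_i$, one sees that $f$ has a pole of order at most $e$ along $T_{ij}$ if and only if each homogeneous component $f_d$ satisfies $j\mult_{p_i}f_d\ge d-e$. Along $T_0$ the condition is $\deg f\le e$. Hence $H^0(\Sym^mE\otimes\OO(m\delta))$ is the direct sum, over $0\le d\le2m$, of the spaces of forms of degree $d$ with
\begin{equation}\label{conditions}
\mult_{p_i}\ge\frac d{30}+mb_i\quad(0\le i\le10),\qquad \mult_{p_\infty}\ge d-m .
\end{equation}

\emph{The classes lie in $\BigC(E)$.} Put $T=T_0+\sum T_{ij}$. Then $\OO(-T)\oplus\OO(-T)z\subset E$, so it suffices to show that $\delta-T$ is big. Bigness is open, so we may take all $b_i=0$. The sections of $m(\delta-T)$ then include all binary forms of degree $d\le m$ vanishing to order at least $(d+m)/30$ along each of the eleven lines $\ell_i$. Since $22/30<1$, their span grows quadratically in $m$.

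\emph{The volume.} Let $S'$ be the blow-up of $S$ at $p_0$ and $p_\infty$, with exceptional curves $R_0$ and $R_\infty$. By \eqref{conditions} and dominated convergence,
\[
\vol(E\tw\delta)=3\int_0^2\vol_{S'}(D_t)\,dt,\qquad
D_t=t\Lambda-\beta-\Bigl(\frac t{30}+b_0\Bigr)R_0-(t-1)R_\infty .
\]
Fix a small $b_0\le-t_1/30$ and let $\beta$ vary near $\beta_*$. For $t\le t_1$ the coefficients of $R_0$ and $R_\infty$ are nonnegative, so $\vol_{S'}(D_t)=\vol_S(t\Lambda-\beta)$. By (I) and (II), the interval $[0,t_1]$ contributes
\[
3\int_{\tau(\beta)}^{t_1}q(t\Lambda-\beta)\,dt=\frac{2\,\Delta(\beta)^{3/2}}{q(\Lambda)^2}+\text{a polynomial in }\beta .
\]
The class $D_{t_1}$ is big. So is
\[
D_2=(H-R_\infty)+\Bigl(H-\sum_{i=0}^{10}\bigl(\tfrac1{15}+b_i\bigr)R_i\Bigr),
\]
because $11/15<1$. Thus $D_t$ is big on $[t_1,2]$. By the rank one case of Theorem~A on $S'$, this interval contributes a piecewise polynomial function of $\beta$.

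As $\Delta$ is not a square, $\vol(E\tw\delta)$ is not polynomial on any open set of classes $\beta$ near $\beta_*$. If it were polynomial on all open cells of a locally finite polyhedral partition, then by continuity it would be piecewise polynomial on this affine slice. This proves the first assertion.

\emph{The base locus.} Now let $-30b_0$ vary near $t_*$, with all coefficients rational. Let $\sigma=\{y_0=z_0=0\}\subset\mathbb A^3\subset\PP(E)$. This line maps onto $\ell_0$.

Suppose that $-30b_0<\tau(\beta)$. By (I), a nonzero form satisfying \eqref{conditions} has degree $d\ge m\tau(\beta)>-30mb_0$, so it vanishes at $p_0$. Hence all sections vanish on $\sigma$, and $\ell_0\subset\SB(E\tw\delta)$.

Suppose that $-30b_0>\tau(\beta)$. Choose a rational $t$ with $\tau(\beta)<t<\min(t_1,-30b_0)$. By (II), for sufficiently divisible $m$ some form of degree $mt$ satisfies \eqref{conditions} and does not vanish at $p_0$. This section has no zero on $\sigma\setminus\{0\}$. The form $z_0^m(y_1\cdots y_{10})^{m/12}$ also satisfies \eqref{conditions}, and over $\ell_0\setminus\{0\}$ it vanishes only on $\sigma$. Hence $\ell_0\not\subset\SB(E\tw\delta)$.

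The sections just used have degree at most $11m/6$. So both conclusions persist if the coefficients $2$ in $\delta$ are perturbed slightly. On an open subset of $\BigC(E)$, the stable base locus therefore changes across the hypersurface $-30b_0=\tau(\beta)$. Since $\tau$ is not affine on any open set, this hypersurface meets an open cell of every locally finite polyhedral partition.
\end{proof}

\section{Auxiliary results}

\begin{lemma}\label{max}
Let $Z_1,\dots,Z_s$ be curves on a smooth projective surface with negative definite intersection matrix. Let $G$ be a vector bundle whose dual is nef on each $Z_i$. Then every rational section of $G$ which is regular outside $\bigcup Z_i$ is regular.
\end{lemma}

\begin{proof}
Suppose that the polar divisor $Z$ of the section is nonzero. Then $Z^2<0$, so $Z\cdot Z_i<0$ for some component $Z_i$ of $Z$. The section gives a nonzero map $G^\vee|_{Z_i}\to\OO(Z)|_{Z_i}$ from a nef bundle to a line bundle of negative degree, which is impossible.
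\end{proof}

\begin{lemma}\label{smith}
Let $F\subset E$ be parabolic, with multiplicities $a_j$ along $C_i$, and let $x$ be a uniformizer of $R=\OO_{X,C_i}$. There is an $R$-basis $(e_j)$ of $E$ such that $(x^{a_j}e_j)$ is a basis of $F$ along $C_i$. Every weight along $C_i$ of every chart meeting $C_i$ is congruent to some $a_j$ modulo $\Z$.
\end{lemma}

\begin{proof}
Express a basis $(x^{\alpha_j}e'_j)$ of $F$ in terms of an $R$-basis of $E$. The matrix has entries $x^{\alpha_j}g_{jl}$ with $g_{jl}\in K$. Use an entry of least order to clear its row and its column. The column operations have multipliers in $R$, and the row operations preserve the shape of the basis of $F$. Induction gives the first assertion.

For $v\in V\setminus\{0\}$ consider the least $t$ with $x^tv\in F$ along $C_i$. In any chart, the set of values of this function is $\bigcup_j(\alpha_j+\Z)$. This gives the second assertion.
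\end{proof}

\begin{lemma}\label{enlarge}
Let $F$ be a $\delta$-nef lattice on a cover $Y$, and let $\Gamma\subset Y$ be a curve on which $F\tw\delta$ has positive degree. For every rational $\varepsilon>0$ there is a $\delta$-nef lattice $F'$ with $F\subsetneq F'\subset F(\varepsilon\Gamma)$.
\end{lemma}

\begin{proof}
After blowing up we may assume that $\Gamma$ is smooth. Let $G\subset F|_\Gamma$ be the first term of the Harder--Narasimhan filtration, so that $G\tw\delta$ is ample. Choose $n\ge1/\varepsilon$ so large that $G\tw{\delta+\Gamma/n}$ is nef. Pass to a Kawamata cover on which $\Gamma$ pulls back to $n\Gamma'$.

Let $F'\subset F(\Gamma')$ be the inverse image of $G(\Gamma')\subset F(\Gamma')|_{\Gamma'}$. It is locally free and strictly contains $F$. Its restriction to $\Gamma'$ is an extension of $G(\Gamma')$ by a quotient of $F|_{\Gamma'}$, hence is $\delta$-nef. On every other curve the map $F\to F'$ is generically surjective.
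\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bau} Th.~Bauer, A simple proof for the existence of Zariski decompositions on surfaces, J. Algebraic Geom. 18 (2009).
\bibitem{BKK} Th.~Bauer, S.~Kov\'acs, A.~K\"uronya, E.~Mistretta, T.~Szemberg, S.~Urbinati, On positivity and base loci of vector bundles, Eur. J. Math. 1 (2015).
\bibitem{BKS} Th.~Bauer, A.~K\"uronya, T.~Szemberg, Zariski chambers, volumes, and stable base loci, J. Reine Angew. Math. 576 (2004); arXiv:math/0312211.
\bibitem{Bis} I.~Biswas, Parabolic bundles as orbifold bundles, Duke Math. J. 88 (1997).
\bibitem{BH} H.~Boden, Y.~Hu, Variations of moduli of parabolic bundles, Math. Ann. 301 (1995).
\bibitem{BFJ} S.~Boucksom, C.~Favre, M.~Jonsson, Differentiability of volumes of divisors and a problem of Teissier, J. Algebraic Geom. 18 (2009).
\bibitem{CS} X.~Chen, S.~Sun, Algebraic tangent cones of reflexive sheaves, Int. Math. Res. Not. (2020).
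\bibitem{Cut} S.~D.~Cutkosky, Zariski decomposition of divisors on algebraic varieties, Duke Math. J. 53 (1986).
\bibitem{Den} F.~A.~Denisi, Boucksom--Zariski and Weyl chambers on irreducible holomorphic symplectic manifolds, arXiv:2106.03678.
\bibitem{Har} B.~Harbourne, Complete linear systems on rational surfaces, Trans. Amer. Math. Soc. 289 (1985).
\bibitem{IS} J.~Iyer, C.~Simpson, The Chern character of a parabolic bundle, and a parabolic corollary of Reznikov's theorem, Progr. Math. 265, Birkh\"auser, 2008.
\bibitem{KMM} Y.~Kawamata, K.~Matsuda, K.~Matsuki, Introduction to the minimal model problem, Adv. Stud. Pure Math. 10 (1987).
\bibitem{KLM} A.~K\"uronya, V.~Lozovanu, C.~Maclean, Volume functions of linear series, Math. Ann. 356 (2013).
\bibitem{La1} A.~Langer, Chern classes of reflexive sheaves on normal surfaces, Math. Z. 235 (2000).
\bibitem{La2} A.~Langer, Intersection theory and Chern classes on normal varieties II, arXiv:2611.21118.
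\bibitem{Lgt} S.~Langton, Valuative criteria for families of vector bundles on algebraic varieties, Ann. of Math. 101 (1975).
\bibitem{PAG} R.~Lazarsfeld, Positivity in Algebraic Geometry I, II, Springer, 2004.
\bibitem{Leh} B.~Lehmann, Comparing numerical dimensions, Algebra Number Theory 7 (2013).
\bibitem{Miy} Y.~Miyaoka, The orbibundle Miyaoka--Yau--Sakai inequality and an effective Bogomolov--McQuillan theorem, Publ. Res. Inst. Math. Sci. 44 (2008).
\bibitem{Nak} M.~Nakamaye, Stable base loci of linear series, Math. Ann. 318 (2000).
\bibitem{Wah} J.~Wahl, Second Chern class and Riemann--Roch for vector bundles on resolutions of surface singularities, Math. Ann. 295 (1993).
\end{thebibliography}

\end{document}
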